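\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm, a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the density of Neumann--Poincar\'e spectra on thin domains in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ando, Kang and Miyanishi showed that the spectra of the Neumann--Poincar\'e operators on planar domains of rectangular shape become dense in $[-1/2,1/2]$ as the aspect ratio $R$ tends to $\infty$. We give a short proof of their theorem. It consists in computing the $L^2$-distance between two explicit vector fields which vanish near the ends of the domain. The same computation shows that the gaps in the spectrum have length $O(1/R)$.
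\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications}. 35P05 (primary), 31A10 (secondary)}

\noindent{\footnotesize {\bf Key words}. Neumann--Poincar\'e operator, spectrum, thin domain, divergence-free field}

\section{Introduction and statements of results}

Let $\Omega \subset \Rbb^2$ be a bounded Lipschitz domain with outward unit normal $\nu$. Its Neumann--Poincar\'e (NP) operator is
\begin{equation}\label{NP}
\Kcal_{\p\Omega}[\varphi](x) = \mbox{p.v.}\, \frac{1}{2\pi} \int_{\p\Omega} \frac{\langle y-x, \nu_y \rangle}{|x-y|^2} \varphi(y)\, ds(y), \quad x \in \p\Omega .
\end{equation}
We write $\sigma(\Kcal_{\p\Omega})$ for its spectrum on $H^{1/2}(\p\Omega)$. It is classical that
\begin{equation}\label{classical}
\sigma(\Kcal_{\p\Omega}) \subset [-1/2,1/2]
\end{equation}
(see \cite{KPS, PP}).

Helsing, Kang and Lim \cite{HKL} observed numerically that a rectangle acquires more and more NP eigenvalues as it is stretched. Ando, Kang and Miyanishi \cite{AKM} then showed that in the limit the spectra fill the whole interval in \eqref{classical}. Results of the same kind have since been obtained for ellipsoids and flat domains in three dimensions \cite{AKLM}, and for thin doubly connected domains \cite{CLS}.

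The domains of \cite{AKM} are the Lipschitz domains $\Omega_R$, $R \ge 1$, bounded by the two segments $[-R,R] \times \{\pm 1\}$ and by two arcs, one joining the left end points of the segments and the other the right ones. The arcs are arbitrary, but up to translation they do not depend on $R$. They therefore stay within a fixed distance of $(\pm R,0)$, and for all large $R$ we have
\begin{equation}\label{middle}
\Omega_R \cap \{ |x_1| < R/2 \} = (-R/2,R/2) \times (-1,1).
\end{equation}
We put $\Kcal_R := \Kcal_{\p\Omega_R}$. The purpose of this paper is to give a simple proof of the following theorem.

\begin{theorem}[Ando--Kang--Miyanishi]\label{thm:main}
For every sequence $R_j \to \infty$,
\begin{equation}\label{main}
\overline{\bigcup_{j=1}^\infty \sigma(\Kcal_{R_j})} = [-1/2,1/2].
\end{equation}
\end{theorem}

The proof in \cite{AKM} takes place on the boundary. Approximate eigenfunctions of the Poisson integral are constructed by Fourier analysis and placed on the long sides. Since $\Kcal_R$ is nonlocal, they produce an error on the two arcs, which is estimated in $H^{1/2}$ by a partition of unity and kernel bounds. One also needs a resolvent bound in $H^{1/2}(\p\Omega_R)$ which is uniform in $R$ and, to reach negative numbers, the symmetry of the spectrum.

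A second route is to pass to the infinite strip. The closest work here is that of Jung \cite{Jung} on cusps. He represents the NP operator on a space of gradient fields, finds the spectrum of the strip by the Fourier transform, and transfers it by strong convergence of operators (see also \cite{BDT} for the last step). His transfer theorem is formulated for rescalings of a single domain, but the scheme can be adapted to $\Omega_R$.

The proof below requires no Fourier analysis, no estimate in a fractional norm, no limit operator and no symmetry theorem. For real $\lambda$, let
\begin{equation}\label{adef}
a_\lambda :=
\begin{cases}
\lambda + 1/2 & \mbox{in } \Omega, \\
\lambda - 1/2 & \mbox{in } \Rbb^2 \setminus \overline{\Omega}.
\end{cases}
\end{equation}
We show that $\lambda$ is close to $\sigma(\Kcal_{\p\Omega}) \cup \{\pm 1/2\}$ as soon as $a_\lambda \nabla u$ is close in $L^2(\Rbb^2)$ to a divergence-free field $J$, for some $u$ of unit energy. The expression $a_\lambda \nabla u - J$ is local. So if $u$ and $J$ are supported in $\{|x_1| < R/2\}$, the two arcs never enter, and such a pair can be written down by separation of variables.

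The ideas behind this have well-known sources. The link between the NP operator and the Dirichlet energy goes back to Poincar\'e (see \cite{KPS, PP, BDT}), and the compression of a coefficient to gradient fields is standard in the theory of composites \cite{GP}. We need only one direction of this link, and prove it directly. Bonnetier and Zhang \cite{BZ} obtained Weyl sequences at a corner by cutting off exact solutions of $\nabla \cdot a_\lambda \nabla u = 0$. The solutions we cut off are the plasmon waves of a film \cite{Ritchie}, and measuring the error against a divergence-free field is the device of Prager and Synge \cite{PS}. Our contribution is to combine these so that Theorem \ref{thm:main} reduces to the single identity \eqref{identity}.

The pair $(u,J)$ is constructed in section \ref{sec2}, and section \ref{sec3} completes the proof. In the final discussion, which is not needed for Theorem \ref{thm:main}, we derive a rate of convergence.

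\section{Waves on the strip and construction of test functions}\label{sec2}

Functions are complex valued, and $\| \cdot \|$ is the $L^2$-norm on $\Rbb$ or on $\Rbb^2$. A vector field is called divergence-free if its divergence vanishes on all of $\Rbb^2$ in the sense of distributions.

Let $0 < |\lambda| < 1/2$. For the strip $\Rbb \times (-1,1)$ the coefficient \eqref{adef} is $b(x_2)$, where $b(t) = \lambda + 1/2$ for $|t|<1$ and $b(t) = \lambda - 1/2$ for $|t|>1$. A wave $u = e^{ikx_1} h(x_2)$ solves $\nabla \cdot b \nabla u = 0$ if
\begin{equation}\label{ode}
(bh')' = k^2 b h \quad \mbox{in the sense of distributions on } \Rbb .
\end{equation}
To solve \eqref{ode}, write $\lambda = \frac{s}{2} e^{-2k}$ with $s = \pm 1$ and $k>0$, and let
$$
h(t) := e^{-k|t-1|} + s\, e^{-k|t+1|}.
$$
Then $h \in H^1(\Rbb)$, and $h'' = k^2 h$ away from $t = \pm 1$. The one-sided limits at $t=1$ are
$$
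h'(1 \pm 0) = -2k (\lambda \pm 1/2), \qquad b(1 \pm 0) = \lambda \mp 1/2 ,
$$
so $bh'$ has no jump there. It has none at $t=-1$ either, because $b$ is even and $h(-t) = s h(t)$. Hence \eqref{ode} holds.

We now cut off the wave. Fix $\chi \in C_c^\infty(-1/2,1/2)$ with $\|\chi\| = 1$, let $f(t) := e^{ikt} \chi(t/R)$, and define
\begin{equation}\label{pair}
u_R(x) := f(x_1) h(x_2), \qquad
J_R(x) := b(x_2) \big( f'(x_1) h(x_2), \; -k^{-2} f''(x_1) h'(x_2) \big).
\end{equation}
Clearly $u_R \in H^1(\Rbb^2)$ and $J_R \in L^2(\Rbb^2)^2$.

\begin{lemma}\label{lem}
The field $J_R$ is divergence-free. If \eqref{middle} holds and $a_\lambda$ is the coefficient \eqref{adef} of $\Omega_R$, then
\begin{equation}\label{ratio}
\frac{\| a_\lambda \nabla u_R - J_R \|}{\| \nabla u_R \|} \le \frac{\| bh' \|}{\| h' \|} \left( \frac{2 \| \chi' \|}{kR} + \frac{\| \chi'' \|}{(kR)^2} \right).
\end{equation}
\end{lemma}

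\begin{proof}
By \eqref{ode}, $\nabla \cdot J_R = f'' \, \big( bh - k^{-2} (bh')' \big) = 0$. By \eqref{middle}, $a_\lambda(x) = b(x_2)$ on the support of $u_R$, and hence
\begin{equation}\label{identity}
a_\lambda \nabla u_R - J_R = \big( 0, \; (f + k^{-2} f'')(x_1) \, (bh')(x_2) \big).
\end{equation}
Here
$$
(f + k^{-2} f'')(t) = e^{ikt} \left( \frac{2i}{kR} \chi'(t/R) + \frac{1}{(kR)^2} \chi''(t/R) \right).
$$
Taking norms and dividing by $\| \nabla u_R \| \ge \| \p_2 u_R \| = R^{1/2} \| h' \|$, we obtain \eqref{ratio}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec3}

The following inequality contains no constant depending on the domain.

\begin{prop}\label{prop}
Let $\Omega$ be a bounded Lipschitz domain, and let $\Sigma := \sigma(\Kcal_{\p\Omega}) \cup \{ \pm 1/2 \}$. For every $\lambda \in \Rbb$, every $u \in H^1(\Rbb^2)$ and every divergence-free $J \in L^2(\Rbb^2)^2$,
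\begin{equation}\label{key}
\dist(\lambda, \Sigma) \, \| \nabla u \| \le \| a_\lambda \nabla u - J \| .
\end{equation}
\end{prop}

Let us first deduce Theorem \ref{thm:main}. Fix $\lambda$ with $0 < |\lambda| < 1/2$. Since $k$, $b$ and $h$ do not depend on $R$, the estimates \eqref{ratio} and \eqref{key} give
$$
\dist \big( \lambda, \, \sigma(\Kcal_{R_j}) \cup \{ \pm 1/2 \} \big) \to 0 \quad \mbox{as } j \to \infty .
$$
As $\lambda \ne \pm 1/2$, it follows that $\lambda$ belongs to the left-hand side of \eqref{main}. That set is closed, so it contains $[-1/2,1/2]$. The opposite inclusion is \eqref{classical}.

To prove Proposition \ref{prop} we use two textbook facts.
\begin{itemize}
\item[(i)] (Helmholtz decomposition \cite[Section II.2.5]{Sohr}.) The space
$$
\Gcal := \{ \nabla w \, : \, w \in H^1_{\rm loc}(\Rbb^2), \ \nabla w \in L^2(\Rbb^2)^2 \}
$$
is closed in $L^2(\Rbb^2)^2$, and its orthogonal complement consists of the divergence-free fields.

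\item[(ii)] (Jump relations \cite{Costabel}, \cite[Chapters 6 and 7]{McLean}.) For $\varphi \in H^{1/2}(\p\Omega)$, let $\Dcal[\varphi](x)$ be the integral in \eqref{NP} taken at $x \notin \p\Omega$. This function is harmonic off $\p\Omega$ and is locally $H^1$ up to $\p\Omega$ on each side. Its two normal derivatives agree in $H^{-1/2}(\p\Omega)$, and its traces from outside $(+)$ and inside $(-)$ are
$$
\Dcal[\varphi] |_\pm = ( \mp \tfrac12 I + \Kcal_{\p\Omega} ) [\varphi] .
$$
\end{itemize}
Let $F_\varphi$ be the gradient of $\Dcal[\varphi]$ taken off $\p\Omega$. It is $O(|x|^{-2})$ at infinity, so by (ii) it is a divergence-free field in $L^2(\Rbb^2)^2$.

\medskip
\noindent{\sl Proof of Proposition \ref{prop}}.
Let $P$ be the orthogonal projection onto $\Gcal$. For real $\mu$, the operator $A_\mu E := P(a_\mu E)$ is bounded and self-adjoint on $\Gcal$. We claim that it is invertible if $\mu \notin \Sigma$.

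Given $\nabla w \in \Gcal$, put
$$
\varphi := (\mu I - \Kcal_{\p\Omega})^{-1} [w|_{\p\Omega}], \qquad v := \frac{w + \Dcal[\varphi]}{a_\mu}.
$$
By (ii), $(w + \Dcal[\varphi])|_\pm = (\mu \mp 1/2) \varphi$, so both traces of $v$ equal $\varphi$. Thus $v \in H^1_{\rm loc}(\Rbb^2)$ and $a_\mu \nabla v = \nabla w + F_\varphi$. It follows that $\nabla v \in \Gcal$ and, by (i), that $A_\mu \nabla v = \nabla w$. So $A_\mu$ is surjective. Being self-adjoint, it is also injective, and the claim is proved.

Since $A_\lambda - tI = A_{\lambda - t}$, the claim shows that every point $t$ of the spectrum of $A_\lambda$ satisfies $|t| \ge \dist(\lambda,\Sigma)$. As $A_\lambda$ is self-adjoint and $PJ=0$, we conclude that
$$
\dist(\lambda,\Sigma) \, \| \nabla u \| \le \| A_\lambda \nabla u \| = \| P (a_\lambda \nabla u - J) \| \le \| a_\lambda \nabla u - J \| ,
$$
which is \eqref{key}. \qed

\section*{Discussions}

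The only geometric information used above is \eqref{middle}. So Theorem \ref{thm:main} remains true if the parts of $\Omega_R$ in $\{|x_1| \ge R/2\}$ vary arbitrarily with $R$, with no control of their Lipschitz constants.

The dimension plays no role either. Proposition \ref{prop} holds in $\Rbb^3$ with the same proof, and \eqref{pair} is replaced by $u = fh$ and $J = b\, (h \nabla f, -k^{-2} h' \Delta f)$, where $b$ and $h$ are functions of $x_3$ and $f = e^{ikx_1} \chi(x_1/R, x_2/R)$. This gives \eqref{main} for bounded Lipschitz domains which agree with the slab $\{|x_3|<1\}$ over larger and larger disks. Flat domains of this type were treated in \cite{AKLM}.

Finally, the argument is quantitative. There is an absolute constant $C$ such that, whenever \eqref{middle} holds, every open interval $U \subset [-1/2,1/2]$ disjoint from $\sigma(\Kcal_R)$ has length
\begin{equation}\label{gap}
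|U| \le C/R .
\end{equation}
We have not found this bound in the literature, so we include its proof. Here, and only here, we use the fact that on a simply connected planar Lipschitz domain the set $\Sigma$ is symmetric about $0$ \cite[Theorem 2.1]{HKL}.

Let $0<\lambda<1/2$, so that $s=1$, and put $\alpha = 1/2+\lambda$ and $\beta = 1/2-\lambda$. From $\beta/\alpha = \tanh k \le k$ and $\alpha+\beta=1$ we get $\beta \le k/(1+k)$. For $|t|<1$ we have $|h'(t)| = 2k e^{-k} |\sinh kt| \le 2k\beta$, and for $|t|>1$ we have $|h'(t)| = 2k\alpha e^{-k(|t|-1)}$. Hence $\|h'\|^2 \ge 4k\alpha^2$ and
$$
\| bh' \|^2 \le 8k^2 \alpha^2 \beta^2 + 4k \alpha^2 \beta^2 \le (1+2k) \beta^2 \| h' \|^2 \le k^2 \| h' \|^2 .
$$
If $kR \ge 1$, then \eqref{ratio} and \eqref{key} give $\dist(\lambda,\Sigma) \le (2\|\chi'\| + \|\chi''\|)/R$ for $\Omega = \Omega_R$. If $kR<1$, then $\dist(\lambda,\Sigma) \le \beta < 1/R$. By symmetry and continuity, the larger of these two bounds holds for all $\lambda \in [-1/2,1/2]$. Applying it at the midpoint of $U$, we obtain \eqref{gap}.

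\begin{thebibliography}{99}

\bibitem{AKLM} K. Ando, H. Kang, S. Lee and Y. Miyanishi, Spectral structure of the Neumann--Poincar\'e operator on thin ellipsoids and flat domains, arXiv:2110.04716.

\bibitem{AKM} K. Ando, H. Kang and Y. Miyanishi, Spectral structure of the Neumann--Poincar\'e operator on thin domains in two dimensions, arXiv:2006.14377.

\bibitem{BDT} E. Bonnetier, C. Dapogny and F. Triki, Homogenization of the eigenvalues of the Neumann--Poincar\'e operator, arXiv:1702.01798.

\bibitem{BZ} E. Bonnetier and H. Zhang, Characterization of the essential spectrum of the Neumann--Poincar\'e operator in 2D domains with corner via Weyl sequences, arXiv:1702.08127.

\bibitem{CLS} D. Choi, M. Lim and S.P. Shipman, Spectral analysis of the Neumann--Poincar\'e operator for thin doubly connected domains, arXiv:2309.02892.

\bibitem{Costabel} M. Costabel, Boundary integral operators on Lipschitz domains: elementary results, SIAM J. Math. Anal. 19 (1988), 613--626.

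\bibitem{GP} K. Golden and G. Papanicolaou, Bounds for effective parameters of heterogeneous media by analytic continuation, Comm. Math. Phys. 90 (1983), 473--491.

\bibitem{HKL} J. Helsing, H. Kang and M. Lim, Classification of spectra of the Neumann--Poincar\'e operator on planar domains with corners by resonance, Ann. I. H. Poincar\'e-AN 34 (2017), 991--1011.

\bibitem{Jung} Y. Jung, Local spectral transfer for the Neumann--Poincar\'e operator, arXiv:2612.50615.

\bibitem{KPS} D. Khavinson, M. Putinar and H.S. Shapiro, Poincar\'e's variational problem in potential theory, Arch. Ration. Mech. Anal. 185 (2007), 143--184.

\bibitem{McLean} W. McLean, {\sl Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, Cambridge, 2000.

\bibitem{PP} K.-M. Perfekt and M. Putinar, Spectral bounds for the Neumann--Poincar\'e operator on planar domains with corners, J. Anal. Math. 124 (2014), 39--57.

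\bibitem{PS} W. Prager and J.L. Synge, Approximations in elasticity based on the concept of function space, Quart. Appl. Math. 5 (1947), 241--269.

\bibitem{Ritchie} R.H. Ritchie, Plasma losses by fast electrons in thin films, Phys. Rev. 106 (1957), 874--881.

\bibitem{Sohr} H. Sohr, {\sl The Navier--Stokes Equations: An Elementary Functional Analytic Approach}, Birkh\"auser, Basel, 2001.

\end{thebibliography}
\end{document}
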